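\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathbf T}
\newcommand{\tchi}{\widetilde\chi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\energy}{energy}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\par\smallskip}

\title[Multipliers associated to simplexes]{A short proof of the $L^2$ estimate
for multi-linear multipliers associated to simplexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we give a short, self-contained proof of the theorem of Muscalu,
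Tao and Thiele that the $n$-linear multiplier with symbol
$\chi_{\xi_1<\dots<\xi_n}$ maps $L^2\times\dots\times L^2$ into $L^{2/n}$. No
result of time-frequency analysis is assumed. In particular, the cases of the
bi-linear Hilbert transform ($n=2$) and of the bi-est ($n=3$) are proved along
the way.
\end{abstract}

\maketitle

\section{Introduction}

This paper returns to the work \cite{mtt} of Muscalu, Tao and Thiele on the
iterated Fourier integrals
\begin{equation}
T_n(f_1,\dots,f_n)(x)=\int_{\xi_1<\dots<\xi_n}
\widehat{f_1}(\xi_1)\cdots\widehat{f_n}(\xi_n)\,
e^{2\pi ix(\xi_1+\dots+\xi_n)}\,d\xi_1\dots d\xi_n
\end{equation}
of Schwartz functions on $\R$. The operator $T_2$ is essentially the bi-linear
Hilbert transform, which was bounded by Lacey and Thiele \cite{lt1}, \cite{lt2},
and $T_3$ is the bi-est of \cite{biest1}, \cite{biest2}. The main result of
\cite{mtt} covers all $n$.

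\begin{theorem}[Muscalu--Tao--Thiele]\label{main}
For every $n\geq2$ one has
$\|T_n(f_1,\dots,f_n)\|_{2/n}\leq C_n\prod_j\|f_j\|_2$. Hence $T_n$ has a
bounded extension from $L^2\times\dots\times L^2$ to $L^{2/n}$.
\end{theorem}

Our purpose is to give a simpler proof. It yields the following at no extra cost.

\begin{theorem}\label{mainp}
Let $3/2<p_1,\dots,p_n<3$ and $1/p=\sum_j1/p_j$. Then
$\|T_n(f_1,\dots,f_n)\|_{p}\leq C\prod_j\|f_j\|_{p_j}$, where $C$ depends only on
$n$ and the exponents.
\end{theorem}

Iterated Fourier integrals are the terms of the expansions used by Christ and
Kiselev \cite{ck} to study eigenfunctions of Schr\"odinger operators. There the
phases have alternating signs, and the $L^2$ estimates fail \cite{counter}.
Nondegenerate phases, such as that of $T_n$, arise from triangular AKNS systems
\cite[Section 2]{mtt}.

We know of two earlier proofs of Theorem \ref{main}. In \cite{mtt} the symbol is
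split into pieces indexed by rooted trees, and the pieces are replaced by nested
model operators. These are estimated with the size and energy theory of
\cite{singular}, \cite{biest2} and a further ``delicate Bessel'' lemma, and the
theorem follows by interpolation. Later, Do, Muscalu and Thiele \cite{dmt} proved
a variation norm estimate for $T_2$ and passed to $T_n$ by Lyons' theory of rough
paths \cite{lyons}. This gives maximal and variational bounds as well, which we do
not consider. But their bi-linear estimate is itself a substantial theorem, which
strengthens both the bi-Carleson theorem and the variation norm Carleson theorem
\cite{osttw}.

The proof below uses only elementary Fourier analysis, the Hardy--Littlewood
maximal theorem and Whitney's decomposition \cite{stein}. Three things make it
short.

\begin{enumerate}
\item We carry through an induction on $n$ one number for each tile: the largest
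value of $T_n$ when its symbol is localized by an arbitrary bump. On a small
Whitney cube the symbol is a product of shorter simplex symbols, so no rooted
trees or model operators are needed.
\item Tiles are selected by single large coefficients, and the places where the
resulting trees meet are simply counted (Proposition \ref{tool}). There are no
sizes and no John--Nirenberg lemma. The outcome is a distributional inequality
that integrates directly to the strong type bound.
\item The tiles inside the exceptional set fall into layers with disjoint time
intervals, and H\"older's inequality disposes of each layer. This replaces the
delicate Bessel lemma.
\end{enumerate}

Several ingredients are not new, although we prove all that we use. Tiles, trees,
the selection of maximal tiles and the removal of tiles to separate trees go back
to Carleson \cite{carleson} and Fefferman \cite{fefferman}. Our forests are a form
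of the strongly disjoint trees of Lacey and Thiele. Our energy is a variant of the
dual form of the energy in \cite{biest2}. Lemma \ref{bessel} is a version of the
ordinary truncated Bessel inequality of that paper, and the exchange of two
triangular sums in its proof is due to the same authors. The recursive estimation
of energies, the use of mean frequencies and the nested exceptional sets come from
\cite{mtt}. The supremum over bumps is the grand maximal function of \cite{fs}.
Freezing a smooth symbol, with a gain in the ratio of scales, appears in
\cite{flag} and \cite{jung}. The first step of our induction is a variant of the
embedding theorems of \cite{dt} and \cite{dpo}.

Section 2 decomposes the symbol, and Section 3 reduces Theorem \ref{mainp} to an
energy estimate. That estimate is proved in Section 4, apart from the Bessel
inequality, which is left for Section 5.

\section{Blocks and the decomposition of the symbol $\chi_{\xi_1<\dots<\xi_n}$}

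Fix $n\geq 2$ and $r\in(2,3)$.\footnote{For Theorem \ref{main} any such $r$ will
do.} Until the last step of Section 3, and again afterwards, implicit constants
depend only on $n$ and $r$. Fix an integer $R\geq100/(3-r)$ and put $N_k=R^k$.
For positive integers $k_i$,
\begin{equation}\label{Nk}
N_{k_1}+\dots+N_{k_m}\leq 2N_k/R\qquad\text{if }k=k_1+\dots+k_m,\ m\geq2 .
\end{equation}
We write $e(x)=e^{2\pi ix}$, and $M$ for the uncentered maximal operator. If $I$
is an interval with center $x_I$, then $\tchi_I(x)=(1+|x-x_I|/|I|)^{-1}$.

\begin{definition}
A tile is a pair $P=(I_P,\xi_P)$, where $I_P$ is a dyadic interval, with length
$t_P$ and center $x_P$, and $\xi_P\in t_P^{-1}\Z$. We put
\[
d_P(\zeta)=t_P|\zeta-\xi_P|,\qquad \omega_P=\{\zeta\in\R: d_P(\zeta)\leq1\}.
\]
\end{definition}

A \emph{block} is a nonempty set $B$ of consecutive integers in $\{1,\dots,n\}$.
Let $k$ be its cardinality, let $\Delta_B\subset\R^B$ be the set of vectors with
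strictly increasing coordinates, and let $\bar\xi$ be the mean of the coordinates
of $\xi\in\R^B$. For fixed Schwartz functions $f_1,\dots,f_n$, set
\[
T_B[\varphi](x)=\int_{\Delta_B}\varphi(\xi)\,e(kx\bar\xi)
\prod_{j\in B}\widehat{f_j}(\xi_j)\,d\xi .
\]

\begin{definition}
A bump on $\R^B$ adapted to $P$ is a smooth complex-valued function $\varphi$,
supported in the cube $(\omega_P)^B$, with
$|\partial^\alpha\varphi|\leq t_P^{|\alpha|}$ for $|\alpha|\leq N_k$. Taking the
supremum over all such bumps, we define
\[
A^B_P=\sup_\varphi|T_B[\varphi](x_P)| .
\]
\end{definition}

Moving the point of evaluation amounts to modulating the bump. Therefore
\begin{equation}\label{move}
A^B_{(I',\eta)}\lesssim\tchi_I(x_{I'})^{-N_k}A^B_{(I,\eta)}
\qquad\text{if }|I'|=|I|.
\end{equation}

\step{The $\Delta_2$ and $\Delta_3$ cases.}

These cases show what to aim for. Near a point of $\Delta_2$, the frequencies
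$\xi_1,\bar\xi,\xi_2$ are separated from each other. At a point of $\Delta_3$ with
two comparable gaps, so are $\xi_1,\xi_2,\xi_3$. If one gap is much shorter, we
merge its endpoints into a block and are back in the first situation. Thus there
are always three separated frequencies.

\step{The $\Delta_n$ case.}

\begin{lemma}\label{whitney}
There is a constant $D=D(n)\geq100$ with the following property. For every block
$B$ with $k\geq2$ elements there are countably many cubes $W\subset\R^B$ and smooth
functions $\theta_W\geq0$, supported in $W$, with $\sum_W\theta_W=1$ on $\Delta_B$.
Each $W$ comes with a scale $s\in2^{\Z}$, a partition of $B$ into $m\geq2$
successive blocks $B_1,\dots,B_m$, and frequencies
$\eta_0,\dots,\eta_m\in s^{-1}\Z$, such that:
\begin{enumerate}
\item[(a)] $|\partial^\alpha\theta_W|\lesssim s^{|\alpha|}$ for $|\alpha|\leq N_k$.
On $W$ one has $s|\bar\xi-\eta_0|\leq0.7$, and $s|\xi_j-\eta_i|\leq0.7$ for
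$j\in B_i$.
\item[(b)] $s|\eta_i-\eta_j|\leq D/2$ for all $i,j$, and
$s(\eta_{i+1}-\eta_i)\geq20$ for $1\leq i<m$. If $m=2$, then also
$s|\eta_0-\eta_i|\geq20$ for $i=1,2$.
\item[(c)] Given $s$ and $\eta$, only $O(1)$ cubes of scale $s$ have $\eta$ among
their frequencies.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the line spanned by $(1,\dots,1)$. Take a Whitney partition of
unity on $\R^B\setminus\Gamma$ whose cubes have bounded overlap and satisfy
\[
\dist(W,\Gamma)\lesssim\diam W\leq\kappa\dist(W,\Gamma),
\]
where $\kappa=\kappa(k)\leq1$ is chosen below. Keep the cubes that meet $\Delta_B$.

Fix $W$ and $\xi^\circ\in W\cap\Delta_B$. Let $g$ be the largest gap between
consecutive coordinates of $\xi^\circ$, so that $g\sim\dist(W,\Gamma)$ uniformly in
$\kappa$. For each gap $\gamma$, only $O(1)$ powers of two $s$ satisfy
$1/(10k)<s\gamma<100k$. Hence we can choose $s\in2^\Z$ with $100k\leq sg\leq C_k$
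so that every gap is either \emph{short}, $s\gamma\leq1/(10k)$, or \emph{long},
$s\gamma\geq100k$. As $C_k$ does not depend on $\kappa$, a small $\kappa$ ensures
$1/s\lesssim\diam W\leq1/(10s)$.

Cut $B$ at the long gaps to get $B_1,\dots,B_m$. Let $\eta_i$ be a point of
$s^{-1}\Z$ nearest to the first coordinate of $\xi^\circ$ in $B_i$, and $\eta_0$ a
point nearest to the mean of $\xi^\circ$. Then (a) holds. So does (b) for large
$D$; for its last assertion, note that the mean of $\xi^\circ$ is at distance at
least $g/k\geq100/s$ from both the first and the last coordinate. The cubes in (c)
have diameter $\sim1/s$ and lie within $O(1/s)$ of $(\eta,\dots,\eta)$, so bounded
overlap gives (c).
\end{proof}

For such a cube $W$ and a dyadic interval $I$ of length $s$, we always write
\[
Q_i=(I,\eta_i)\quad(0\leq i\leq m),\qquad \Pi_{W,I}=\prod_{i=1}^mA^{B_i}_{Q_i}.
\]

\begin{lemma}\label{factor}
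If $\Theta$ is smooth, supported in $W$, and
$|\partial^\alpha\Theta|\leq s^{|\alpha|}$ for $|\alpha|\leq N_k$, then
\[
|T_B[\Theta](x)|\lesssim\tchi_I(x)^{-2N_k/R}\,\Pi_{W,I}.
\]
\end{lemma}

\begin{proof}
Fix a smooth $\beta$, supported in $[-1,1]$ and equal to $1$ on $[-0.7,0.7]$. For
$z\in\R^B$ put
\[
\varphi_{i,z}(\xi)=\prod_{j\in B_i}\beta\big(s(\xi_j-\eta_i)\big)\,
e\big((z_j+x-x_I)\xi_j\big).
\]
This is a bump adapted to $Q_i$, multiplied by
$O\big(((1+|z|/s)/\tchi_I(x))^{N_{|B_i|}}\big)$. By (b), the inequalities between
coordinates in different blocks hold automatically on the support of
$\prod_i\varphi_{i,z}$. So (a) and Fourier inversion give
\[
T_B[\Theta](x)=\int_{\R^B}\widehat\Theta(z)
\prod_{i=1}^mT_{B_i}[\varphi_{i,z}](x_I)\,dz .
\]
Now use $|\widehat\Theta(z)|\lesssim s^{-k}(1+|z|/s)^{-N_k}$, inequality
\eqref{Nk}, and $N_k-2N_k/R>k$.
\end{proof}

\section{Energies and the main reduction}

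All sequences below are nonnegative and indexed by tiles. We write
$\|a\|_q=(\sum_Pt_Pa_P^q)^{1/q}$ and $\|a\|_\infty=\sup_Pa_P$. A \emph{top} is a
pair $(J,\zeta)$, with $J$ a dyadic interval and $\zeta\in\R$.

\begin{definition}
A finite set $\F$ of tiles is a forest of length at most $L$ if there is a finite
set of tops $(J,\zeta)$, with $\sum|J|\leq L$, such that
\begin{equation}\label{forest}
3\leq\min_{(J,\zeta):\,I_P\subseteq J}d_P(\zeta)\leq D
\qquad\text{for every }P\in\F .
\end{equation}
\end{definition}

\begin{definition}
A test sequence of length $L\geq1$ is a sequence $c$, supported on a forest of
length at most $L$, with $\|c\|_2\leq1$ and $\|c\|_\infty\leq L^{-1/2}$. Taking
the supremum over all such $L$ and $c$, we define
\[
\energy(a)=\sup_{L,\,c}\ L^{\frac1r-\frac12}\sum_Pt_Pc_Pa_P .
\]
\end{definition}

The energy is monotone, homogeneous and subadditive, and $\energy(a)\leq\|a\|_2$.

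Given an open set $\Omega\subset\R$ of finite measure, the \emph{depth} of a dyadic
interval $I$, and of any tile with time interval $I$, is
\[
l(I)=\lfloor\dist(I,\Omega^c)/|I|\rfloor .
\]
Tiles of depth $0$ or $1$ are called \emph{good}. Enlarging $\Omega$ shrinks the
set of good tiles. Finally, let $r'=r/(r-1)$ and $\Psi(z)=\min(|z|^r,|z|^{r'})$.
Everything reduces to the following statement.

\begin{theorem}\label{maind}
Suppose that $\sum_j\int\Psi(f_j)\leq1$. For every block $B$ there is an open set
$\Omega_B$ with $|\Omega_B|\lesssim1$ such that the restriction $a$ of $A^B$ to the
tiles that are good for $\Omega_B$ satisfies
\[
\energy(a)\lesssim1,\qquad\|a\|_\infty\lesssim1 .
\]
\end{theorem}

Let us deduce Theorem \ref{mainp}. Take $B=\{1,\dots,n\}$ and $x\notin\Omega_B$.
If $I\ni x$ is dyadic, then the tile $(I,0)$ is good. With $\beta$ as above,
\[
\varphi(\xi)=\prod_j\beta(|I|\xi_j)\,e\big((x-x_I)\xi_j\big)
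\]
is a bounded multiple of a bump adapted to this tile. As $|I|\to0$, the numbers
$T_B[\varphi](x_I)$ tend to $T_n(f_1,\dots,f_n)(x)$ by dominated convergence. So
$|T_n(f_1,\dots,f_n)|\lesssim1$ outside $\Omega_B$. Since $T_n$ commutes with
dilations, we conclude that for all Schwartz functions
\begin{equation}\label{distr}
|\{|T_n(f_1,\dots,f_n)|>C\}|\leq C\sum_j\int\Psi(f_j).
\end{equation}

Now choose $r$ with $r'<p_j<r$ for all $j$, and normalize $\|f_j\|_{p_j}=1$. Apply
\eqref{distr} to the functions $\tau^{-1/p_j}f_j$ and integrate over $\tau>0$. This
gives
\[
C^{-p}\|T_n(f_1,\dots,f_n)\|_p^p\leq
C\sum_j\int_0^\infty\min(\tau^{-r/p_j},\tau^{-r'/p_j})\,d\tau<\infty,
\]
which is Theorem \ref{mainp}. Theorem \ref{main} is the case $p_j=2$.

\section{Proof of Theorem \ref{maind}}

We first collect the tools. In what follows $1\leq k\leq n$ is fixed and $N=N_k$.

\begin{definition}
A wave packet adapted to $P$ is a function $\phi$ on $\R$ such that
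$|\phi|\leq\tchi_{I_P}^{N}$ and $\widehat\phi$ is supported in
$\{k\eta:\eta\in\omega_P\}$.
\end{definition}

Wave packets $\phi_P$ and $\psi_Q$ are orthogonal unless $\omega_P$ meets
$\omega_Q$, and their decay gives
\begin{equation}\label{ip}
|\langle\phi_P,\psi_Q\rangle|\lesssim t_P\,\tchi_{I_Q}(x_P)^{N}
\qquad\text{if }t_P\leq t_Q .
\end{equation}
By Schur's test it follows that, for all sequences $c,c'$,
\begin{equation}\label{schur}
\sum_{P,Q:\ 1/(2D)\leq t_P/t_Q\leq2D}c_Pc'_Q|\langle\phi_P,\psi_Q\rangle|
\lesssim\|c\|_2\|c'\|_2 .
\end{equation}
For \eqref{schur}, decay of order $2$ in place of $N$ would be enough.

Given a forest $\F$, assign each tile to one top that attains the minimum in
\eqref{forest}. The tiles assigned to $(J,\zeta)$ form a \emph{tree} $\T$. Thus
\begin{equation}\label{lac}
I_P\subseteq J,\qquad 2\leq t_P|\xi-\zeta|\leq D+1
\qquad(P\in\T,\ \xi\in\omega_P).
\end{equation}
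We attach to $\T$ the weight $v_\T(x)=1+i(x-x_J)/|J|$. Note that
$\|1/v_\T\|_2\sim|J|^{1/2}$, and that $\tchi_{I_P}\lesssim|v_\T|^{-1}$ for $P\in\T$.

\begin{lemma}\label{geom}
Let $\F$ be a forest.
\begin{enumerate}
\item[(a)] For every $\xi\in\R$ one has
$\sum_{P\in\F:\,d_P(\xi)\leq2}\chi_{I_P}\lesssim1$.
\item[(b)] If $\T$ is a tree of $\F$ and $h_\T=\sum_{P\in\T}c_P\phi_P$ with wave
packets $\phi_P$, then $\|v_\T h_\T\|_2\lesssim\|c\chi_\T\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $P,Q$ occur in the sum, with $I_P\subseteq I_Q$, and let $(J,\zeta)$ be the
top assigned to $Q$. By \eqref{forest},
\[
3\leq d_P(\zeta)\leq2+t_P|\xi-\zeta|\leq2+(D+2)t_P/t_Q .
\]
So only $O(1)$ scales occur above a given point, each with at most five tiles.

(b) Multiplication by $v_\T$ does not enlarge Fourier supports, and it costs one
order of decay. By \eqref{lac}, two tiles of $\T$ with intersecting frequency
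intervals have lengths within a factor $2D$ of each other. Now apply \eqref{schur}.
\end{proof}

The next lemma is proved in Section 5, using only \eqref{schur} and Lemma
\ref{geom}.

\begin{lemma}\label{bessel}
Let $c,c'$ be test sequences of any lengths, and let $\phi_P,\psi_Q$ be wave
packets. Then
\[
\Big\|\sum_Pc_P\phi_P\Big\|_2\lesssim1,\qquad
\Big|\sum_{P,Q:\,t_P\leq t_Q}c_Pc'_Q\langle\phi_P,\psi_Q\rangle\Big|\lesssim1 .
\]
\end{lemma}

We turn to the combinatorial tools. Say that $Q$ \emph{covers} $P$ if
$I_P\subseteq I_Q$ and $d_P(\xi_Q)\leq6$.

\begin{lemma}\label{select}
Let $\energy(a)\leq1$ and $0<\lambda\leq1$. Every finite set $\mathcal S$ of tiles
with $a_P>\lambda$ has a subset $\mathcal A$ such that each tile of $\mathcal S$ is
covered by a tile of $\mathcal A$, and $\sum_{Q\in\mathcal A}t_Q\leq\lambda^{-r}$.
\end{lemma}

\begin{proof}
Run through $\mathcal S$ in order of nonincreasing $t_P$, and keep a tile unless it
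is covered by one already kept. Covering is symmetric for tiles of equal length, so
no tile of the resulting set $\mathcal A$ covers another. Hence $\mathcal A$ is a
forest with the tops $(I_Q,\xi_Q+3/t_Q)$, $Q\in\mathcal A$: the minimum in
\eqref{forest} equals $3$.

Let $L=\sum_{Q\in\mathcal A}t_Q$. If $L<1$ we are done. Otherwise
$L^{-1/2}\chi_{\mathcal A}$ is a test sequence of length $L$, and so
$\lambda L^{1/2}\leq L^{1/2-1/r}$.
\end{proof}

\begin{corollary}\label{layer}
Let $\energy(a)\lesssim1$ and $\|a\|_\infty\lesssim1$. If the time intervals in the
support of $a$ are pairwise equal or disjoint, then
$\|a\|_3\lesssim\|a\|_\infty^{1-r/3}$.
\end{corollary}

\begin{proof}
We may assume that both bounds are $1$. A tile in the support covers at most $13$
such tiles, so $\sum_{a_P>\lambda}t_P\leq13\lambda^{-r}$. Multiply by $\lambda^3$
and sum over dyadic $\lambda<\|a\|_\infty$.
\end{proof}

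A \emph{tri-tile} is a triple $(P_1,P_2,P_3)$ of tiles with a common time interval
$I$ and with $20\leq|I|\,|\xi_{P_i}-\xi_{P_j}|\leq D/2$ for $i\neq j$. Each tile
belongs to $O(1)$ tri-tiles.

\begin{proposition}\label{tool}
If $\energy(a)\leq1$ and $\|a\|_\infty\leq1$, then
$\sum|I|\,a_{P_1}a_{P_2}a_{P_3}\lesssim1$, where the sum runs over all tri-tiles.
\end{proposition}

\begin{proof}
Fix a dyadic $\lambda\leq1/2$, put $L=\lambda^{-r}$, and consider any finite set of
tri-tiles with $\lambda<\max_ia_{P_i}\leq2\lambda$. Since $r<3$, it is enough to
show that they contribute $O(\lambda^3L)$.

Apply Lemma \ref{select} to those of their components with $a_P>\lambda$, and call
a tile \emph{covered} if some $Q\in\mathcal A$ covers it. Each of our tri-tiles has
a covered component.

\step{Case 1: exactly one component is covered.}

The uncovered components of all these tri-tiles form a forest $\F$ of length at
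most $L$, with the tops $(I_Q,\xi_Q)$, $Q\in\mathcal A$. Indeed, the minimum in
\eqref{forest} lies between $6$ and $6+D/2$. We claim that
\[
\|a\chi_\F\|_2\leq2\lambda L^{1/2}.
\]
If not, $a\chi_\F/\|a\chi_\F\|_2$ would be a test sequence of length $L$, giving
$\|a\chi_\F\|_2\leq L^{1/2-1/r}=\lambda L^{1/2}$, a contradiction. By
Cauchy--Schwarz, these tri-tiles contribute
$O(\lambda\|a\chi_\F\|_2^2)=O(\lambda^3L)$.

\step{Case 2: at least two components are covered.}

It suffices to show that $\sum|I|\lesssim L$ over these tri-tiles. Fix $x$, put
$\Xi(x)=\{\xi_Q:Q\in\mathcal A,\ x\in I_Q\}$, and let $G$ range over the intervals
between consecutive points of $\Xi(x)$.

If $x\in I$, then the interval $\{d_{P_1}\leq D\}$ contains two points of $\Xi(x)$
at distance at least $8/|I|$ from each other. Therefore
\[
1\leq\sum_{G\subseteq\{d_{P_1}\leq D\}}|I|\,|G| .
\]
Add these inequalities over the tri-tiles with $x\in I$. A given $G$ occurs only
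when $|I||G|\leq2D$, and then $O(1)$ times for each value of $|I|$. Its total
weight is thus $O(1)$. So at most $O(\#\Xi(x))$ of the tri-tiles have $x\in I$. It
remains to note that $\int\#\Xi(x)\,dx\leq L$.
\end{proof}

We now prove Theorem \ref{maind}, by induction on the cardinality $k$ of $B$.

Only the energy bound needs proof. Indeed, suppose that $\energy(a)\leq C$ for some
exceptional set. Apply Lemma \ref{select} to $a/C$ with $\lambda=1$. It shows that
any finite union of the dilates $5I_P$ with $a_P>C$ has measure at most $5$, and so
the same holds for the full union. After we add the interiors of these dilates to
the exceptional set, no tile with $a_P>C$ is good.

If $B=\{j\}$, let $\Omega=\{M\Psi(f_j)>1\}$. If $k\geq2$, let $\Omega$ be the union
of the sets $\Omega_{B'}$ over the blocks $B'\subsetneq B$. In both cases $\Omega$
is open and $|\Omega|\lesssim1$. From now on, depth and goodness refer to $\Omega$.

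Let $c$ be a test sequence of length $L$, supported on a forest $\F$ of good tiles.
Choose bumps $\varphi_P$ such that $T_B[\varphi_P](x_P)$ is real and at least
$A^B_P/2$. We must show that
\begin{equation}\label{goal}
\Lambda:=\sum_{P\in\F}t_Pc_P\,T_B[\varphi_P](x_P)\lesssim L^{\frac12-\frac1r}.
\end{equation}
Define functions $\phi_P$ by
\begin{equation}\label{phi}
\overline{\widehat{\phi_P}(k\eta)}=t_P\,\varphi_P(\eta,\dots,\eta)\,e(kx_P\eta).
\end{equation}
Integration by parts shows that they are bounded multiples of wave packets.

\step{The case $k=1$.}

Write $f=f_j$, $\lambda=L^{-1/r}$ and $h=\sum_Pc_P\phi_P$, so that
$\Lambda=\langle f,h\rangle$. Let $f_0$ be the restriction of $f$ to the set where
$\lambda<|f|\leq\lambda^{1-r}$. Since $(r-1)(r'-1)=1$, we have
\[
|f_0|^2\leq\lambda^{2-r}\Psi(f),\qquad |f-f_0|\leq\lambda w,
\qquad\text{where }w=1+\Psi(f).
\]
Lemma \ref{bessel} gives
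$|\langle f_0,h\rangle|\lesssim\|f_0\|_2\leq\lambda L^{1/2}$. So \eqref{goal} will
follow from $\int w|h|\lesssim L^{1/2}$. By Cauchy--Schwarz, it is enough to prove
for each tree $\T$, with top $(J,\zeta)$, that
\begin{equation}\label{onetree}
\int w|h_\T|\lesssim|J|^{1/2}\|c\chi_\T\|_2+L^{-1/2}|J| .
\end{equation}

Put $H(x)=e(-\zeta x)h_\T(x)$ and $\delta(x)=\dist(x,\Omega^c)$. Partition $\Omega$
into Whitney intervals $K$, on which $\delta\sim|K|$. By the definition of
$\Omega$, we have $w\leq2$ outside $\Omega$, and $\int_Kw\lesssim|K|$. Also,
$|K|\sup_K|H|\leq\int_K(|H|+|K||H'|)$. Consequently
\[
\int w|h_\T|\lesssim\int|H|+\int\delta|H'| .
\]
The first integral is at most
$\|1/v_\T\|_2\|v_\T h_\T\|_2\lesssim|J|^{1/2}\|c\chi_\T\|_2$, by Lemma
\ref{geom}(b).

For the second, \eqref{lac} and \eqref{phi} show that the derivative of
$e(-\zeta x)\phi_P(x)$ is $O(t_P^{-1}\tchi_{I_P}^6)$ for $P\in\T$. We have
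$\tchi_{I_P}\lesssim|v_\T|^{-1}$, and also
$\tchi_{I_P}\lesssim(1+\delta/t_P)^{-1}$ because $P$ is good. The sum of
$\tchi_{I_P}^2$ over the tiles of $\T$ of one length is $O(1)$. Hence
\[
\delta|H'|\lesssim L^{-1/2}|v_\T|^{-2}
\sum_{t\in2^\Z}\frac{\delta/t}{(1+\delta/t)^2}\lesssim L^{-1/2}|v_\T|^{-2}.
\]
Integrating, we obtain \eqref{onetree}.

\step{The case $k\geq2$: decomposition of $\Lambda$.}

We will show that $\Lambda\lesssim1$, which implies \eqref{goal}. Insert the
partition of unity of Lemma \ref{whitney}. If $\theta_W\varphi_P$ is nonzero at
$\xi$, then the first and last coordinates of $\xi$ differ by at least $18/s$ and
by at most $2/t_P$. Therefore
\[
\Lambda=\sum_W\ \sum_{P:\,t_P\leq s}t_Pc_P\,T_B[\theta_W\varphi_P](x_P).
\]
Write $\varphi_P=\varphi_P^0+\varphi_P^1$, where
$\varphi_P^0(\xi)=\varphi_P(\bar\xi,\dots,\bar\xi)$. For any tile $Q$, let $\F_Q$
be the set of $P\in\F$ with $t_P\leq t_Q$ and $\omega_P\cap\omega_Q\neq\emptyset$.
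Define
\[
b^0_Q=\sup_\psi\frac1{t_Q}
\Big|\sum_{P:\,t_P\leq t_Q}c_P\langle\phi_P,\psi\rangle\Big|,\qquad
b^1_Q=\sum_{P\in\F_Q:\,I_P\subseteq I_Q}\Big(\frac{t_P}{t_Q}\Big)^2c_P ,
\]
where $\psi$ ranges over the wave packets adapted to $Q$. With $b=b^0+b^1$, we
claim that
\begin{equation}\label{model}
\Lambda\lesssim\sum_W\sum_{|I|=s}|I|\;b_{Q_0}\prod_{i=1}^mA^{B_i}_{Q_i}.
\end{equation}

Fix $W$ and consider $\varphi_P^0$ first. By \eqref{phi} and Fubini's theorem,
\[
t_P\,T_B[\theta_W\varphi_P^0](x_P)=\langle T_B[\theta_W],\phi_P\rangle .
\]
Fix a Schwartz function $\rho$ with $\widehat\rho(0)=1$ and $\widehat\rho$ supported
in $[-0.1,0.1]$. By Poisson summation, the functions $\rho_I(x)=\rho((x-x_I)/s)$,
$|I|=s$, add up to $1$. Each $\rho_IT_B[\theta_W]$ is $O(\Pi_{W,I})$ times a wave
packet adapted to $Q_0$: the decay comes from Lemma \ref{factor}, and the Fourier
support from Lemma \ref{whitney}(a). This gives the part of \eqref{model}
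containing $b^0$.

Next, $\varphi_P^1(\xi)\neq0$ forces $\bar\xi\in\omega_P$. So
$\theta_W\varphi_P^1$ vanishes unless $\omega_P$ meets $\omega_{Q_0}$. On $W$ we
have
\[
|\partial^\alpha\varphi_P^1|\lesssim(t_P/s)\,s^{|\alpha|}\qquad(|\alpha|\leq N).
\]
For $\alpha=0$ this follows from $|\xi_j-\bar\xi|\lesssim1/s$, and otherwise from
$t_P\leq s$. Apply Lemma \ref{factor} with the interval $I$ that contains $I_P$. It
gives $|T_B[\theta_W\varphi_P^1](x_P)|\lesssim(t_P/s)\Pi_{W,I}$, which accounts for
$b^1$ and proves \eqref{model}.

\step{Estimates for $b$.}

We show that
\begin{equation}\label{best}
b_Q\lesssim(1+l(I_Q))^{1-N},\qquad\energy(b)\lesssim1 .
\end{equation}
The tiles $P\in\F_Q$ satisfy $d_P(\xi_Q)\leq2$, so their time intervals have
bounded overlap by Lemma \ref{geom}(a). Since these tiles are good, their time
intervals lie within distance $3t_Q$ of $\Omega^c$. Using \eqref{ip} and
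$c_P\leq1$, we get the first bound:
\[
b_Q\lesssim\frac1{t_Q}\sum_{P\in\F_Q}t_P\,\tchi_{I_Q}(x_P)^N
\lesssim\frac1{t_Q}\int_{\dist(x,\Omega^c)\leq3t_Q}\tchi_{I_Q}^N
\lesssim(1+l(I_Q))^{1-N}.
\]

For each $Q$, choose a nearly extremal wave packet $\psi_Q$ in the definition of
$b^0_Q$, with its phase adjusted to make the sum nonnegative. Lemma \ref{bessel}
then gives $\energy(b^0)\lesssim1$. For $b^1$, Cauchy--Schwarz and the same bounded
overlap give
\[
\|b^1\|_2^2\lesssim\sum_Pt_Pc_P^2
\sum_{Q:\,P\in\F_Q,\ I_P\subseteq I_Q}\Big(\frac{t_P}{t_Q}\Big)^2\lesssim1,
\]
because the inner sum has $O(2^j)$ terms with $t_Q=2^jt_P$. This proves
\eqref{best}.

\step{Estimates for the terms of depth $0$ and $1$.}

Let $a$ be the restriction of $b+\sum_{B'\subsetneq B}A^{B'}$ to the good tiles. By
\eqref{best} and the induction hypothesis, $\energy(a)\lesssim1$ and
$\|a\|_\infty\lesssim1$.

By Lemma \ref{whitney}(b), the triple $(Q_0,Q_1,Q_2)$ is a tri-tile if $m=2$, and
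$(Q_1,Q_2,Q_3)$ is one if $m\geq3$. In \eqref{model} keep these three factors and
bound the others by $O(1)$. By Lemma \ref{whitney}(c), each tri-tile arises $O(1)$
times. So Proposition \ref{tool} shows that the terms with $l(I)\leq1$ contribute
$O(1)$.

\step{Estimates for the terms of depth $l\geq2$.}

Let $E_l$ be the set of tiles of depth $l$. For each $l\geq1$, the dyadic intervals
of depth $l$ are pairwise disjoint, since $I\subsetneq I'$ implies
$l(I)\geq2l(I')$. So Corollary \ref{layer} applies on $E_l$. With \eqref{best}, it
gives
\[
\|b\chi_{E_l}\|_3\lesssim l^{-(N-1)(1-r/3)}.
\]

Translate an interval $I$ of depth $l$ by $(l-1)|I|$ towards a nearest point of
$\Omega^c$. The result has depth $1$, and for fixed $l$ this map is at most
two-to-one. By \eqref{move}, Corollary \ref{layer} and the induction hypothesis,
\[
\|A^{B'}\chi_{E_l}\|_q\lesssim l^{N_{|B'|}}\|A^{B'}\chi_{E_1}\|_q
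\lesssim l^{N_{|B'|}}\qquad(B'\subsetneq B,\ q=3,\infty).
\]

For each of the finitely many partitions of $B$, apply H\"older's inequality to the
terms of \eqref{model} with $l(I)=l$. Use the exponent $3$ for $Q_0,Q_1,Q_2$ and
$\infty$ for the other tiles. By Lemma \ref{whitney}(c), \eqref{Nk} and the choice
of $R$, these terms contribute
\[
\lesssim l^{\,2N/R-(N-1)(1-r/3)}\leq l^{-2}.
\]
Summing over $l$, we obtain $\Lambda\lesssim1$. This completes the induction, and
only Lemma \ref{bessel} remains to be proved.

\section{Proof of Lemma \ref{bessel}}

Let $L,L'$ be the lengths of $c,c'$, and let $\F,\F'$ be their forests. Put
\[
S=\sum_{t_P\leq t_Q}c_Pc'_Q\langle\phi_P,\psi_Q\rangle .
\]
We first prove the weaker estimate
\begin{equation}\label{weak}
|S|\lesssim1+(L'/L)^{1/2}.
\end{equation}

Let $\T$ be a tree of $\F'$, with top $(J,\zeta)$, and put
\[
g_\T=\sum_{Q\in\T}c'_Q\psi_Q,\qquad
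\F(\T)=\{P\in\F: t_P\leq|J|,\ d_P(\zeta)\leq2\}.
\]
Suppose that $P\in\F$, $Q\in\T$ and $\omega_P\cap\omega_Q\neq\emptyset$. By
\eqref{lac}, applied to $Q$,
\[
2t_P/t_Q-1\leq d_P(\zeta)\leq1+(D+1)t_P/t_Q .
\]
Hence $P\in\F(\T)$ if $t_P<t_Q/(2D)$, and $P\notin\F(\T)$ if $t_P>2Dt_Q$. The
conditions $t_P\leq t_Q$ and $P\in\F(\T)$ therefore agree for all such pairs,
except those controlled by \eqref{schur}. It follows that
\[
S=\sum_\T\sum_{P\in\F(\T)}c_P\langle\phi_P,g_\T\rangle+O(1).
\]

If $t_P\leq|J|$, then $|v_\T(x)|\leq(1+|x-y|/t_P)|v_\T(y)|$ for all $x,y$. Together
with the decay of $\phi_P$, this gives
\[
|\langle\phi_P,g_\T\rangle|\lesssim\int_{I_P}|v_\T|^{-1}M(v_\T g_\T).
\]
We sum over $P\in\F(\T)$ using Lemma \ref{geom}(a), and then use the maximal
theorem and Lemma \ref{geom}(b):
\[
\sum_{P\in\F(\T)}c_P|\langle\phi_P,g_\T\rangle|
\lesssim L^{-1/2}\|1/v_\T\|_2\|v_\T g_\T\|_2
\lesssim L^{-1/2}|J|^{1/2}\|c'\chi_\T\|_2 .
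\]
Cauchy--Schwarz in $\T$ now gives \eqref{weak}.

Let $h=\sum c_P\phi_P$ and $g=\sum c'_Q\psi_Q$. Define $S'$ like $S$, with
$(c,\phi)$ and $(c',\psi)$ interchanged. By \eqref{schur},
\begin{equation}\label{swap}
S+\overline{S'}=\langle h,g\rangle+O(1).
\end{equation}
When the two families coincide, \eqref{weak} and \eqref{swap} give
$\|h\|_2\lesssim1$. This is the first assertion of the lemma, and it applies to $g$
as well.

If $L'\leq L$, the second assertion is \eqref{weak}. If $L'>L$, then \eqref{weak}
gives $|S'|\lesssim1$, and \eqref{swap} gives
$|S|\lesssim1+\|h\|_2\|g\|_2\lesssim1$. \qed

\end{document}
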